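\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title[Martin boundary of relatively hyperbolic groups: a short proof]
{A short identification of the Martin boundary of groups hyperbolic relative to virtually abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Ss{\mathbb{S}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\GB{\overline{\Gamma}_B}
\newcommand\GM{\overline{\Gamma}_{\mu}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

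\begin{document}

\begin{abstract}
Dussaule, Gekhtman, Gerasimov and Potyagailo showed that, for a finitely supported random walk on a group hyperbolic relative to virtually abelian subgroups, the Martin boundary is the Bowditch boundary with each parabolic point blown up into a sphere. We give a short proof of this theorem. It takes neither the relative Ancona inequalities nor any theorem of Ney--Spitzer type as known, and it uses no multiscale iteration, Perron--Frobenius theory or Fourier analysis. Minimality of the boundary comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Martin boundaries and relative hyperbolicity}
Let $\mu$ be a probability measure on a finitely generated group $\Gamma$, whose identity we denote by $o$. When the $\mu$-random walk is irreducible and transient, its Green's function and Martin kernels are
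$$G(x,y)=\sum_{n\geq 0}\mu^{*n}(x^{-1}y),\qquad K_y(x)=\frac{G(x,y)}{G(o,y)}.$$
The pointwise limits of $K_y$ as $y$ goes to infinity make up the Martin boundary $\partial_\mu\Gamma$.

Two classical theorems identify this space for finitely supported measures. It is a sphere for walks with drift on $\Z^k$, by Ney and Spitzer \cite{NeySpitzer}, and it is the Gromov boundary for walks on nonelementary hyperbolic groups, by Ancona \cite{Ancona}. Both behaviors occur in a group which is hyperbolic relative to virtually abelian subgroups. The relevant geometric object is then called a $Z$-boundary. A sequence converges to it in one of two ways: it tends to a conical point of the Bowditch boundary $\partial_B\Gamma$, or its projection to a parabolic coset escapes in a definite direction (see Definition~\ref{Zbdry}).

The purpose of this paper is to give a short proof of the following two theorems of Dussaule, Gekhtman, Gerasimov and Potyagailo \cite{DGGP}. As in their work, relatively hyperbolic groups are finitely generated and nonelementary, and $\mu$ need not be symmetric.

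\begin{theorem}\label{maintheorem}
Suppose that $\Gamma$ is hyperbolic relative to infinite virtually abelian subgroups, and that the support of the probability measure $\mu$ is finite and generates $\Gamma$ as a semigroup. Then $\partial_\mu\Gamma$ is a $Z$-boundary.
\end{theorem}

\begin{theorem}\label{minimal}
Under the same hypotheses, $\partial_\mu\Gamma$ consists of minimal harmonic functions. The fiber of $\partial_\mu\Gamma\to\partial_B\Gamma$ over a conical point is a singleton, and the fiber over a parabolic point with stabilizer of rank $k$ is homeomorphic to $\Ss^{k-1}$.
\end{theorem}

The proof in \cite{DGGP} builds on two substantial papers. The first, by Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY}, establishes relative Ancona inequalities by an iteration over scales and settles the case of conical points. The second, by Dussaule \cite{Dussaule}, extends the Ney--Spitzer theorem to chains on $\Z^k\times\{1,\dots,N\}$, using Perron--Frobenius theory and a local limit theorem. It is applied to the chain induced on a large neighborhood of a parabolic subgroup. Dussaule and Gekhtman \cite{DussauleGekhtman} later carried this strategy up to the spectral radius. Ballu \cite{Ballu} gave another Fourier-analytic proof of Dussaule's asymptotics, and Liu and Yang \cite{LiuYang} recovered the relative Ancona inequalities from a study of Morse subsets.

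\medskip
We keep the outline of \cite{DGGP}: conical and parabolic points are treated separately, and in the parabolic case one induces the walk and compares a point with its projection. The simplification comes from three steps. The first two concern a random path from $x$ to $y$, and to our knowledge they are new in this setting.

\begin{itemize}
\item Whatever its endpoints, such a path makes on average $O(r)$ visits to a ball of radius $r\geq 1$ (Lemma~\ref{occupation}). The relative Ancona inequality follows by taking the expectation of the Floyd length of the path.
\item If $x$ and $y$ lie in a subgroup $A\simeq\Z^k$ of finite index in a parabolic subgroup, the probability that the path avoids $A$ in between is exponentially small in the distance from $x$ to $y$ (Lemma~\ref{massgap}). We can therefore induce on $A$ itself instead of a neighborhood. This gives an ordinary killed random walk on $\Z^k$, whose Martin kernels are computed by counting steps.
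\item The resulting limit functions are minimal. An upper bound with a multiplicative constant is then enough to pass from sequences in $A$ to arbitrary sequences.
\end{itemize}

The remaining ideas are borrowed. The measures on paths and the bound \eqref{length} on their length come from \cite{GGPY}. Section~\ref{Sectionconical} is Ancona's classical line of argument, which was adapted to conical points in \cite{GGPY}. The geometric lemmas of Section~\ref{Sectionprojections} are versions of known facts \cite{GePo,GGPY,DGGP}, and contraction of projections is also what gives exponential moments in \cite{DGGP}. Lemma~\ref{massgap} is an estimate of the kind called a mass gap in Ornstein--Zernike theory \cite{Chayes}. Proposition~\ref{lattice} is a form of the Ney--Spitzer theorem. We prove it along the lines of Foley and McDonald \cite{FoleyMcDonald} and Ignatiouk-Robert \cite{Ignatiouk}, who play exponentially small errors against a subexponential lower bound. The step count used there is a classical device for ratio limit theorems of Chung--Erd\H{o}s type \cite{ChungErdos}.

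All these statements are proved below. Apart from elementary probability, we quote only the textbook theorems of Kesten, Martin and Choquet--Deny, the basic properties of the Bowditch compactification, and Gerasimov's Floyd map theorem, which is purely geometric and is also used in \cite{GGPY,DGGP}.

\subsection{Organization of the paper}
Sections~\ref{SectionMartin} and~\ref{Sectionrelhyp} contain the probabilistic and the geometric background. In Section~\ref{SectionGreen} we prove Ancona's inequality and the ratio limit theorem on $\Z^k$. Theorem~\ref{maintheorem} is proved in Section~\ref{Sectionconvergence}, first at conical points and then at parabolic points. Theorem~\ref{minimal} is read off from that proof in Section~\ref{Sectionminimality}.

\section{Random walks and their Martin boundaries}\label{SectionMartin}

Let $\Gamma$ be nonamenable and let $\mu$ be a probability measure with finite support generating $\Gamma$ as a semigroup. Fix any word metric $d$. Write $|x|=d(o,x)$, $B_r=\{x:|x|\leq r\}$ and $r_\mu=\max\{|s|:\mu(s)>0\}$. The letter $C$ stands for a constant which may change from line to line.

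Replacing $\mu$ by its average with the Dirac mass at $o$ multiplies $G$ by $2$ and leaves the Martin kernels unchanged, so we assume that $\mu(o)>0$. Put $\check\mu(x)=\mu(x^{-1})$. The symmetric measure $\check\mu*\mu$ has generating support, so by Kesten's theorem \cite{Kesten} it acts on $\ell^2(\Gamma)$ with norm $\rho^2<1$. Thus $\mu$ acts with norm $\rho$, and
\begin{equation}\label{kesten}
\mu^{*n}(x)\leq\rho^n\qquad(x\in\Gamma,\ n\geq0).
\end{equation}

A \emph{path} of length $\ell(\gamma)=n\geq0$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ whose weight $w(\gamma)=\prod_{i<n}\mu(\gamma_i^{-1}\gamma_{i+1})$ is positive. The total weight of the paths from $x$ to $y$ is $G(x,y)$. Writing each generator as a product of elements of the support, we find $\kappa\in(0,1)$ such that any $x$ is joined to any $y$ by a path of weight at least $\kappa^{d(x,y)}$ and length at most $d(x,y)/\kappa$. Concatenation gives the Harnack inequalities
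\begin{equation}\label{harnack}
G(x,y)\geq\kappa^{d(x,y)},\qquad G(x,y)\geq\kappa^{d(x,x')+d(y,y')}G(x',y').
\end{equation}

A function $h$ is \emph{harmonic} if $h(x)=\sum_s\mu(s)h(xs)$ for all $x$. A positive harmonic function $h$ is \emph{minimal} if the only harmonic functions between $0$ and $h$ are multiples of $h$. We will use two criteria for a harmonic function $h\geq0$ to vanish identically.
\begin{itemize}
\item[(H1)] If $h(o)=0$, then $h=0$. Indeed, $h(o)\geq\mu^{*n}(x)h(x)$ for all $n$ and $x$.
\item[(H2)] If $h\leq CG(\cdot,o)$, then $h=0$. Indeed, averaging $n$ times gives the bound $h(x)\leq C\sum_{j\geq n}\mu^{*j}(x^{-1})$.
\end{itemize}

The Martin compactification $\GM=\Gamma\sqcup\partial_\mu\Gamma$ is the closure of $\{K_y:y\in\Gamma\}$ for pointwise convergence, where $y$ is identified with $K_y$. It is compact and metrizable, $\Gamma$ is open in it, and left translations extend to homeomorphisms. We regard the points of $\partial_\mu\Gamma$ as functions. They are positive, equal to $1$ at $o$, and harmonic because $\mu$ has finite support.

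\begin{theorem}[{Martin representation, \cite[Section~24]{Woess}}]\label{representation}
Every positive harmonic function $h$ with $h(o)=1$ can be written $h=\int h'\,d\nu(h')$, where $\nu$ is a Borel probability measure on $\partial_\mu\Gamma$ giving full mass to minimal functions.
\end{theorem}

\begin{theorem}[Choquet--Deny \cite{ChoquetDeny}]\label{choquetdeny}
Let $q$ be a probability measure whose support generates $\Z^k$. A bounded function $f$ such that $f(a)=\sum_bq(b)f(a+b)$ for all $a\in\Z^k$ is constant.
\end{theorem}

\section{Relatively hyperbolic groups}\label{Sectionrelhyp}

\subsection{The Bowditch compactification and the Floyd metric}
A finitely generated group $\Gamma$ is hyperbolic relative to a collection $\Omega$ of subgroups when it has a minimal convergence action on a compact metrizable space $\partial_B\Gamma$, all of whose points are conical or bounded parabolic, and $\Omega$ is the set of stabilizers of parabolic points. Nonelementary means that $\partial_B\Gamma$ has more than two points. In that case $\partial_B\Gamma$ is infinite and $\Gamma$ is nonamenable.

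The Bowditch compactification $\GB=\Gamma\sqcup\partial_B\Gamma$ is a compact metrizable $\Gamma$-space in which $\Gamma$ is open, dense and discrete. It has the following standard properties \cite{Bowditch,Tukia,Gerasimov09,Gerasimov}.
\begin{itemize}
\item[(B1)] If $g_n\to\alpha\in\partial_B\Gamma$ and $g_n^{-1}\to\beta$, then $g_n\omega\to\alpha$ for every $\omega\in\GB\setminus\{\beta\}$.
\item[(B2)] A point $\xi\in\partial_B\Gamma$ is conical if and only if there are $g_n\in\Gamma$ and $\alpha\neq\beta$ in $\partial_B\Gamma$ such that $g_n\xi\to\alpha$ and $g_n\omega\to\beta$ for every $\omega\in\GB\setminus\{\xi\}$.
\item[(B3)] A parabolic point $\zeta$ is not conical. Its stabilizer is finitely generated, acts cocompactly on $\partial_B\Gamma\setminus\{\zeta\}$, and accumulates in $\GB$ only at $\zeta$.
\end{itemize}

For $\lambda\in(0,1)$, give the edge $\{x,x'\}$ of the Cayley graph the length $\lambda^{\min(|x|,|x'|)}$. The resulting path metric $\delta$ is the Floyd metric. The completion of $(\Gamma,\delta)$ is compact, and
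\begin{equation}\label{step}
\delta(x,y)\leq m\lambda^{|x|-m}\qquad\text{whenever }d(x,y)\leq m.
\end{equation}

\begin{theorem}[{Gerasimov \cite[Map theorem]{Gerasimov}}]\label{floydmap}
For some $\lambda\in(0,1)$, the identity of $\Gamma$ extends to a continuous map from the completion of $(\Gamma,\delta)$ to $\GB$.
\end{theorem}

We fix such a $\lambda$. By compactness,
\begin{equation}\label{separation}
\inf\{\delta(x,y):x\in U\cap\Gamma,\ y\in V\cap\Gamma\}>0\quad\text{for disjoint closed }U,V\subset\GB.
\end{equation}
In particular, if $x_n\to\xi$ in $\GB$ and $\delta(x_n,y_n)\to0$, then $y_n\to\xi$.

\subsection{$Z$-boundaries}\label{SectionZ}
From now on, the groups in $\Omega$ are infinite and virtually abelian. For $a_n\in\Z^k$ and $\theta\in\Ss^{k-1}$, we write $a_n\to\theta$ when $\|a_n\|\to\infty$ and $a_n/\|a_n\|\to\theta$, where $\|\cdot\|$ is the Euclidean norm.

Given $P\in\Omega$, choose a subgroup $A$ of finite index, identified with $\Z^k$, and a finite set $T\ni o$ such that $P=\bigsqcup_{t\in T}At$. A sequence $a_nt_n$, with $a_n\in A$ and $t_n\in T$, converges to the point $\theta$ of the \emph{geometric boundary} $\partial P=\Ss^{k-1}$ if $a_n\to\theta$. For $Y\subset\Gamma$, let $\pi_Y$ be any map sending each element of $\Gamma$ to a closest point of $Y$. Fix a set $\Omega_0$ of representatives of the conjugacy classes in $\Omega$.

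\begin{definition}[\cite{DGGP}]\label{Zbdry}
Let $\Gamma\sqcup\partial\Gamma$ be a compact metrizable $\Gamma$-space in which $\Gamma$, with its action by left translations, is open and dense. We call $\partial\Gamma$ a $Z$-boundary if it satisfies two conditions.
\begin{enumerate}
\item There is a continuous equivariant surjection $\Gamma\sqcup\partial\Gamma\to\GB$ which is the identity on $\Gamma$.
\item The sequences $(y_n)$ in $\Gamma$ that converge to a point of $\partial\Gamma$ are exactly those which tend to infinity and for which either $(y_n)$ converges in $\GB$ to a conical point, or $g^{-1}\pi_{gP}(y_n)$ converges to a point of $\partial P$ for some $g\in\Gamma$ and $P\in\Omega_0$.
\end{enumerate}
\end{definition}

\subsection{Projections to parabolic subgroups}\label{Sectionprojections}
Let $P$, $A$, $T$ be as above and let $\zeta$ be the parabolic point fixed by $P$. Define $\pi:\Gamma\to A$ by $\pi_P(y)\in\pi(y)T$. Then $\pi$ is the identity on $A$, and $\pi_P(y_n)$ converges to $\theta\in\partial P$ if and only if $\pi(y_n)\to\theta$. With $c=\max_{t\in T}|t|$, we have $d(y,\pi(y))\leq d(y,A)+c$. In other words,
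$$\pi(y)^{-1}y\in D,\qquad\text{where }D=\{x\in\Gamma:|x|\leq d(x,A)+c\}.$$
Let $\overline D$ be the closure of $D$ in $\GB$.

\begin{lemma}\label{domain}
\begin{enumerate}
\item If $a_n\in A$ tends to infinity and $x_n\in D$, then $a_nx_n\to\zeta$.
\item The point $\zeta$ is not in $\overline D$.
\item If $y_n\to\zeta$, then $\pi(y_n)$ tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in A$ and $x\in D$, and let $z_0,z_1,\dots$ be a word geodesic from $a$ to $ax$. Then $|z_i|\geq d(z_i,A)\geq d(x,A)-(|x|-i)\geq i-c$, and also $|z_i|\geq|a|-i$. Hence
$$\delta(a,ax)\leq\sum_{i\geq0}\lambda^{\max(i-c,\,|a|-i)-1},$$
which tends to $0$ as $|a|\to\infty$. Since $a_n\to\zeta$, we get $a_nx_n\to\zeta$.

(2) Suppose that $x_n\in D$ tends to $\zeta$. Passing to a subsequence, assume that $x_n^{-1}\zeta\to\alpha$, and pick $\beta\neq\alpha$ in $\partial_B\Gamma$. For large $n$ we have $x_n\beta\neq\zeta$. As $A$ acts cocompactly on $\partial_B\Gamma\setminus\{\zeta\}$, there are $g_n=a_nx_n$, with $a_n\in A$, such that $g_n\beta$ stays outside a neighborhood of $\zeta$. We may assume that $a_n$ is constant or tends to infinity. In both cases $g_n\to\zeta$, using (1) in the second. Then (B1) forces $g_n^{-1}\to\beta$. By (B1) again, $g_n^{-1}\omega\to\beta$ for all $\omega\neq\zeta$, whereas $g_n^{-1}\zeta=x_n^{-1}\zeta\to\alpha$. So $\zeta$ is conical, contrary to (B3).

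(3) Otherwise a subsequence of $(y_n)$ lies in a single translate $aD$ with $a\in A$, and by (2) the closure of $aD$ misses $a\zeta=\zeta$.
\end{proof}

\begin{lemma}\label{contraction}
There is $L\geq1$ with the following property. For every $m\geq1$ there are $R,L'\geq1$ such that, whenever $d(x,y)\leq m$,
$$\|\pi(y)-\pi(x)\|\leq L',\qquad\text{and}\qquad\|\pi(y)-\pi(x)\|\leq L\ \text{ if }d(x,A)>R.$$
\end{lemma}

\begin{proof}
Let $Q$ be a closed neighborhood of $\overline D$ which misses $\zeta$. By Lemma~\ref{domain}(1), only finitely many $b\in A$ satisfy $bD\cap Q\neq\emptyset$. Let $L$ bound their norms.

Let $d(x,y)\leq m$ and $b=\pi(x)^{-1}\pi(y)$. Put $x'=\pi(x)^{-1}x\in D$ and $y'=\pi(x)^{-1}y\in bD$. If $d(x,A)>R$, then $|x'|>R$, so $\delta(x',y')\leq m\lambda^{R-m}$. For $R$ large in terms of $m$, \eqref{separation} gives $y'\in Q$, hence $\|b\|\leq L$. If $d(x,A)\leq R$, then $|b|\leq2(R+m+c)$, which leaves finitely many values for $b$.
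\end{proof}

\section{Estimates for Green's functions}\label{SectionGreen}

\subsection{Occupation times and Ancona's inequality}
Let $\PP_{x,y}$ be the probability measure giving mass $w(\gamma)/G(x,y)$ to each path $\gamma$ from $x$ to $y$. By \eqref{kesten} and \eqref{harnack},
\begin{equation}\label{length}
\PP_{x,y}(\ell\geq n)\leq\frac{\rho^n\kappa^{-d(x,y)}}{1-\rho}.
\end{equation}
Bounding this probability by $1$ as long as $\rho^n\kappa^{-d(x,y)}>1$ and summing over $n$, we get $\EE_{x,y}[\ell]\leq C(1+d(x,y))$. The next lemma localizes this bound. Note that $x$ and $y$ may be arbitrarily far from the ball.

\begin{lemma}\label{occupation}
There is $C_0$ such that for all $x,y\in\Gamma$ and $r\geq0$,
$$\sum_{z\in B_r}G(x,z)G(z,y)\leq C_0(r+1)\,G(x,y).$$
\end{lemma}

\begin{proof}
A path from $x$ to $y$ with a marked visit to $z$ is the same thing as a path from $x$ to $z$ followed by a path from $z$ to $y$. So the left-hand side, divided by $G(x,y)$, is the expected number of visits to $B_r$ under $\PP_{x,y}$.

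Cut a path that meets $B_r$ at its first and last visits to $B_r$, say at $x'$ and $y'$. Given the two outer pieces, the middle piece can be any path from $x'$ to $y'$, and weights multiply. Its conditional law is therefore $\PP_{x',y'}$. It contains all the visits to $B_r$, and its expected length is at most $C(1+2r)$.
\end{proof}

We deduce the relative Ancona inequality of \cite{GGPY}.

\begin{theorem}\label{ancona}
For every $\epsilon>0$ there is $C$ such that, if $\delta(x,y)\geq\epsilon$, then
$$C^{-1}G(x,o)G(o,y)\leq G(x,y)\leq C\,G(x,o)G(o,y).$$
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{occupation} with $r=0$. By \eqref{step}, every path $\gamma$ from $x$ to $y$ satisfies $\epsilon\leq C_1\sum_i\lambda^{|\gamma_i|}$, where $C_1=r_\mu\lambda^{-r_\mu}$. Multiply by $w(\gamma)$, sum over $\gamma$, and apply Lemma~\ref{occupation} to each sphere of radius $r>R$:
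\begin{align*}
\epsilon\,G(x,y)&\leq C_1\sum_{z\in\Gamma}\lambda^{|z|}G(x,z)G(z,y)\\
&\leq C_1\sum_{z\in B_R}G(x,z)G(z,y)+C_0C_1\,G(x,y)\sum_{r>R}(r+1)\lambda^r.
\end{align*}
For $R$ large in terms of $\epsilon$, the last term is at most $\epsilon\,G(x,y)/2$. By \eqref{harnack}, the sum over $B_R$ is at most $|B_R|\kappa^{-2R}G(x,o)G(o,y)$.
\end{proof}

\begin{corollary}\label{comparison}
For disjoint closed sets $U,V\subset\GB$, there is $C$ such that for all $x,y,z\in\Gamma$:
\begin{enumerate}
\item if $x\in U$ and $y\in V$, then $K_y(x)\leq C\,G(x,o)$;
\item if $z^{-1}\in U$, $z^{-1}x\in U$ and $z^{-1}y\in V$, then $C^{-1}K_z(x)\leq K_y(x)\leq CK_z(x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{separation}, Theorem~\ref{ancona} applies with one constant to all pairs of group elements in $U\times V$. This gives (1). In (2), translating by $z$ shows that $G(x,y)$ is comparable to $G(x,z)G(z,y)$ and $G(o,y)$ to $G(o,z)G(z,y)$. Take the quotient.
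\end{proof}

\subsection{Martin kernels on $\Z^k$}
For a measure $p$ on $\Z^k$, write $G_p=\sum_{n\geq0}p^{*n}$ and $p_u(a)=p(a)\e^{u\cdot a}$ for $u\in\R^k$. Note that $G_{p_u}(a)=G_p(a)\e^{u\cdot a}$.

\begin{proposition}\label{lattice}
Let $p$ be a measure on $\Z^k$ of total mass less than $1$, with $G_p>0$ everywhere. Suppose that for some $C,\epsilon>0$,
\begin{equation}\label{gap}
p(a)\leq C\e^{-\epsilon\|a\|}G_p(a)\qquad(a\in\Z^k).
\end{equation}
Then for every $\theta\in\Ss^{k-1}$ there is $u\in\R^k$ such that
\begin{enumerate}
\item $p_u$ is a probability measure whose mean is a positive multiple of $\theta$;
\item for every $a\in\Z^k$, we have $G_p(y-a)/G_p(y)\to\e^{u\cdot a}$ as $y\to\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\phi(u)$ be the total mass of $p_u$. The function $\phi$ is convex, and $\mathcal C=\{\phi\leq1\}$ contains $0$ and is closed by Fatou's lemma. For $u\in\mathcal C$, the measure $p_u$ defines a possibly killed random walk, which hits $a$ with probability $G_{p_u}(a)/G_{p_u}(0)$. Hence
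$$G_p(a)\e^{u\cdot a}\leq G_p(0)\qquad(u\in\mathcal C,\ a\in\Z^k).$$
Taking for $a$ the basis vectors and their opposites, we see that $\mathcal C$ is compact. With \eqref{gap}, we also get $p_u(a)\leq C\e^{-\epsilon\|a\|}$ for $u\in\mathcal C$, so $\phi$ is finite and smooth near $\mathcal C$.

Let $u$ maximize $u\cdot\theta$ on $\mathcal C$. Then $\phi(u)=1$, so $q=p_u$ is a probability measure with mean $v=\nabla\phi(u)$. Since $\phi$ is convex and $\phi(0)<1$, we have $v\neq0$. By Lagrange multipliers, $v$ is a positive multiple of $\theta$.

(2) We must show that $G_q(y-a)/G_q(y)\to1$ as $y\to\theta$. Every element of $\Z^k$ is a sum of elements of the support of $q$, so by telescoping we may assume that $q(a)>0$. Let $(S_n)$ be the $q$-random walk started at $0$.

We first bound $G_q$ from below. Hitting probabilities are positive and supermultiplicative, so $G_q(b)\geq\e^{-C\|b\|}$ for all $b$. Let $N=\lfloor\|y\|/\|v\|\rfloor$. By the law of large numbers, $\|y-S_N\|/\|y\|\to0$ in probability as $y\to\theta$. Since $G_q(y)\geq\sum_{n\geq N}\PP(S_n=y)=\EE[G_q(y-S_N)]$, it follows that
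\begin{equation}\label{subexp}
G_q(y)\geq\e^{-o(\|y\|)}\qquad\text{as }y\to\theta.
\end{equation}

Let $f_n$ be the proportion of the first $n$ steps that are equal to $a$. Permuting these steps does not change $S_n$, so
$$q(a)G_q(y-a)=\sum_{n\geq1}\PP(S_1=a,\ S_n=y)=\sum_{n\geq1}\EE\big[f_n\mathbf 1_{\{S_n=y\}}\big].$$
Thus, for $y\neq0$ and any $\eta,t>0$,
\begin{multline*}
q(a)\,|G_q(y-a)-G_q(y)|\\
\leq\eta\,G_q(y)+\sum_{n\leq t\|y\|}\PP(S_n=y)+\sum_{n>t\|y\|}\PP(|f_n-q(a)|>\eta).
\end{multline*}
Markov's inequality gives $\PP(S_n=y)\leq M^n\e^{-\epsilon\|y\|/2}$, where $M=\EE[\e^{\epsilon\|S_1\|/2}]<\infty$. We fix $t$ so small that the first sum decays exponentially in $\|y\|$. So does the second, because its terms are at most $2\e^{-2\eta^2n}$ by Hoeffding's inequality. By \eqref{subexp}, both sums are $o(G_q(y))$. As $\eta$ is arbitrary, this proves (2).
\end{proof}

\section{Limits of Martin kernels: proof of Theorem~\ref{maintheorem}}\label{Sectionconvergence}

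\subsection{The map to the Bowditch boundary and conical points}\label{Sectionconical}

\begin{proposition}\label{map}
The identity of $\Gamma$ extends to a continuous equivariant surjection $F:\GM\to\GB$. For every $\xi\in\partial_B\Gamma$, the fiber $F^{-1}(\xi)$ contains a minimal function.
\end{proposition}

\begin{proof}
Say that $h\in\partial_\mu\Gamma$ \emph{lies over} $\xi\in\partial_B\Gamma$ if some sequence in $\Gamma$ converges to $h$ in $\GM$ and to $\xi$ in $\GB$. By compactness, every $h$ lies over some $\xi$, and over every $\xi$ lies some $h$.

Let $h$ lie over $\xi$, and let $W\subset\partial_B\Gamma\setminus\{\xi\}$ be compact. Write $\GB=U\cup U'$ with $U$ and $U'$ closed, $\xi\notin U$ and $W\cap U'=\emptyset$. Apply Corollary~\ref{comparison}(1) to $U$ and a small closed neighborhood of $\xi$, and then to $U'$ and a small closed neighborhood of $W$. We obtain $C$ such that, for every $h'$ lying over a point of $W$,
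\begin{equation}\label{twobounds}
h\leq CG(\cdot,o)\ \text{ on }U\cap\Gamma,\qquad h'\leq CG(\cdot,o)\ \text{ on }U'\cap\Gamma.
\end{equation}
By (H2), $h'$ cannot be equal to $h$. So $h$ lies over only one point, and the closure of the diagonal of $\Gamma$ in $\GM\times\GB$ is the graph of a surjection $F$. This graph is compact and invariant, so $F$ is continuous and equivariant.

Now let $\nu$ represent $h$ as in Theorem~\ref{representation}. The harmonic function $\int_{F^{-1}(W)}h'\,d\nu(h')$ is at most $h$, so by \eqref{twobounds} it is at most $CG(\cdot,o)$ on all of $\Gamma$. By (H2) it vanishes, and evaluating at $o$ gives $\nu(F^{-1}(W))=0$. Countably many such sets $W$ cover $\partial_B\Gamma\setminus\{\xi\}$. Hence $F^{-1}(\xi)$ has full measure, and so it contains a minimal function.
\end{proof}

\begin{proposition}\label{conical}
If $\xi$ is conical, then $F^{-1}(\xi)$ consists of one minimal function. In particular, every sequence of $\Gamma$ converging to $\xi$ converges to a point of $\partial_\mu\Gamma$.
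\end{proposition}

\begin{proof}
Take $g_n,\alpha,\beta$ as in (B2), and disjoint closed neighborhoods $U$ of $\beta$ and $V$ of $\alpha$. Given $x\in\Gamma$, fix $n$ so large that $g_n$ and $g_nx$ are in $U$ and $g_n\xi$ is in the interior of $V$. Put $z=g_n^{-1}$. Corollary~\ref{comparison}(2) applies to all $y$ close enough to $\xi$, so
$$C^{-1}K_z(x)\leq h(x)\leq CK_z(x)\qquad\text{for every }h\in F^{-1}(\xi).$$
Here $C$ does not depend on $x$. Thus $h\leq C^2h'$ for all $h,h'\in F^{-1}(\xi)$. Choosing $h'$ minimal and using $h(o)=h'(o)=1$, we get $h=h'$.
\end{proof}

\subsection{Parabolic points}\label{Sectionparabolic}
We use the notation $P,\zeta,A,\pi,D$ of Section~\ref{Sectionprojections}. An \emph{excursion} is a path of positive length whose endpoints are in $A$ and whose intermediate points are not. Let $p(a)$ be the total weight of the excursions from $o$ to $a$. Cutting paths at their visits to $A$, we find that
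$$G(a,b)=G_p(b-a)\qquad(a,b\in A=\Z^k).$$
In particular, $G_p$ is positive everywhere.

\begin{lemma}\label{massgap}
The measure $p$ has total mass less than $1$ and satisfies \eqref{gap}.
\end{lemma}

\begin{proof}
By Lemma~\ref{contraction} with $m=r_\mu$, a path from $o$ to $a\in A$ has length at least $\|a\|/C$. By \eqref{kesten}, $G_p$ decays exponentially. It is therefore summable on $\Z^k$, which means that $p$ has mass less than $1$.

The ratio $p(a)/G_p(a)$ is the $\PP_{o,a}$-probability that the path is a single excursion. We show that an excursion is either long or comes close to $A$ many times, and that both events are unlikely.

Since $|a|\leq C\|a\|$, \eqref{length} provides $M>0$ such that
\begin{equation}\label{long}
\PP_{o,a}(\ell>M\|a\|)\leq C\e^{-\|a\|}\qquad(a\in A).
\end{equation}
Take $L$ from Lemma~\ref{contraction}, fix an integer $N\geq2ML$, and let $R,L'$ correspond to $m=Nr_\mu$. For a path $\gamma$ from $o$ to $a\neq o$, let $J$ be the number of times $i\geq1$, strictly before the first return to $A$, at which $d(\gamma_i,A)\leq R$.

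Suppose that $\gamma$ is an excursion of length at most $M\|a\|$. Cut it into at most $M\|a\|/N+1$ blocks of at most $N$ steps. At most $J+1$ blocks start within distance $R$ of $A$. Adding up the displacements of $\pi$ along the blocks, we get
\begin{equation}\label{manyvisits}
\|a\|\leq L\Big(\frac{M\|a\|}{N}+1\Big)+L'(J+1)\leq\frac{\|a\|}{2}+L+L'(J+1).
\end{equation}

Next we bound the tail of $J$ under $\PP_{o,a}$. Let $j\geq1$ and $n_0=\lceil R/\kappa\rceil$. On the event $J\geq j$, condition on the path up to the $j$th time counted by $J$, and let $z$ be its position at that time. The rest of the path has law $\PP_{z,a}$. Choose $z'\in A$ with $d(z,z')\leq R$, and a path $\sigma$ from $z$ to $z'$ of weight at least $\kappa^R$ and length at most $n_0$. By \eqref{harnack}, the rest of the path begins with $\sigma$ with probability
$$w(\sigma)\frac{G(z',a)}{G(z,a)}\geq\kappa^{2R},$$
and in that case $J<j+n_0$. Hence $\PP_{o,a}(J\geq j+n_0)\leq(1-\kappa^{2R})\,\PP_{o,a}(J\geq j)$, so $J$ has an exponential tail, uniformly in $a$. By \eqref{long} and \eqref{manyvisits},
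$$\frac{p(a)}{G_p(a)}\leq C\e^{-\|a\|}+\PP_{o,a}\Big(J\geq\frac{\|a\|-2L}{2L'}-1\Big),$$
and \eqref{gap} follows.
\end{proof}

\begin{proposition}\label{parabolic}
There are pairwise distinct minimal harmonic functions $h_\theta$, for $\theta\in\Ss^{k-1}$, such that $K_{y_n}\to h_\theta$ for every sequence $(y_n)$ in $\Gamma$ with $\pi(y_n)\to\theta$.
\end{proposition}

\begin{proof}
Let $H(x,a)$ be the probability that the random walk started at $x$ meets $A$ and first does so at $a$, time $0$ included. For a nonnegative function $f$ defined at least on $A$, put $Hf(x)=\sum_{a\in A}H(x,a)f(a)$. Then $Hf=f$ on $A$. Conditioning on the first step shows that $Hf$ satisfies the mean value equation outside $A$, and that
\begin{equation}\label{firststep}
\sum_s\mu(s)Hf(as)=\sum_{b\in A}p(b)f(a+b)\qquad(a\in A).
\end{equation}
By optional stopping, $Hh\leq h$ for every harmonic function $h\geq0$.

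Given $\theta$, take $u$ from Proposition~\ref{lattice}, which applies by Lemma~\ref{massgap}, and set
$$h_\theta(x)=\sum_{a\in A}H(x,a)\,\e^{u\cdot a}.$$
As $p_u$ has mass $1$, \eqref{firststep} shows that $h_\theta$ satisfies the mean value equation on $A$ too. It is finite because $\mu^{*n}(x)h_\theta(x)\leq h_\theta(o)=1$, so it is a positive harmonic function. It determines $u$, hence the mean of $p_u$, hence $\theta$.

\emph{Minimality.} Let $h$ be harmonic with $0\leq h\leq h_\theta$. The inequalities $Hh\leq h$ and $H(h_\theta-h)\leq h_\theta-h$ add up to an equality, so $h=Hh$. By \eqref{firststep}, the bounded function $a\mapsto h(a)\e^{-u\cdot a}$ is harmonic for $p_u$. It is constant by Theorem~\ref{choquetdeny}, so $h=Hh$ is a multiple of $h_\theta$.

\emph{Sequences in $A$.} Let $a_n\to\theta$, and let $h$ be a limit point of $(K_{a_n})$. By Proposition~\ref{lattice}(2), $h(a)=\e^{u\cdot a}$ on $A$. Hence $h\geq Hh=h_\theta$, with equality at $o$, and $h=h_\theta$ by (H1). Thus $K_{a_n}\to h_\theta$.

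\emph{Arbitrary sequences.} Suppose that $a_n=\pi(y_n)\to\theta$. In particular, $y_n$ tends to infinity. Let $V=\overline D$, and use Lemma~\ref{domain}(2) to choose a closed neighborhood $U$ of $\zeta$ disjoint from $V$. We have $a_n^{-1}y_n\in V$. For fixed $x$, both $a_n^{-1}$ and $a_n^{-1}x$ tend to $\zeta$, by (B3) and (B1). Corollary~\ref{comparison}(2) gives $K_{y_n}(x)\leq CK_{a_n}(x)$ for large $n$, with $C$ independent of $x$. Every limit point of $(K_{y_n})$ is therefore at most $Ch_\theta$, and so equals $h_\theta$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Condition (1) of Definition~\ref{Zbdry} is Proposition~\ref{map}. For condition (2), note that $y\mapsto g^{-1}\pi_{gP}(gy)$ is a closest point projection to $P$, and that the choice of $\pi_P$ above was arbitrary. Since $\Gamma$ acts by homeomorphisms on $\GM$ and $\GB$, replacing $y_n$ by $g^{-1}y_n$ reduces the case of a coset $gP$ to that of $P$.

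If $(y_n)$ converges to a conical point, or if $\pi_P(y_n)$ converges to a point of $\partial P$, then $(y_n)$ converges to a point of $\partial_\mu\Gamma$ by Proposition~\ref{conical} or~\ref{parabolic}.

Conversely, let $(y_n)$ converge to $h\in\partial_\mu\Gamma$. It tends to infinity and converges to $F(h)$ in $\GB$. If $F(h)$ is conical, we are done. Otherwise, after translating, $F(h)$ is the fixed point of some $P\in\Omega_0$, and $\pi(y_n)$ tends to infinity by Lemma~\ref{domain}(3). If $\pi(y_n)\to\theta$ along a subsequence, then $h=h_\theta$ by Proposition~\ref{parabolic}. At most one $\theta$ has this property, so $\pi_P(y_n)$ converges to a point of $\partial P$.
\end{proof}

\section{Minimality}\label{Sectionminimality}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Fibers over conical points are described by Proposition~\ref{conical}. By Proposition~\ref{parabolic} and the last paragraph of the previous proof, the fiber over a parabolic point is $\{h_\theta:\theta\in\Ss^{k-1}\}$, and these functions are minimal and pairwise distinct. Since $K_{a_n}\to h_\theta$ for every sequence $a_n\to\theta$, a diagonal argument shows that $\theta\mapsto h_\theta$ is continuous. By compactness, it is a homeomorphism from $\Ss^{k-1}$ onto the fiber.
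\end{proof}

\end{document}
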